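# Decidable Safety of Communicating Hybrid Programs in Unbounded Lossy Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper presents a complete proof rule and a decision procedure for the safety of networks of hybrid systems with unboundedly many components and messages. The components follow polynomial differential equations, obey clock constraints, and exchange real values by rendezvous, broadcast, summation, and unbounded FIFO channels with delays. Messages may be lost and replicated components may crash. Tests on data are polynomial disequations, and safety properties combine control and timing requirements with polynomial equations. We prove that the weakest precondition of every such property is a computable finite formula that relates only boundedly many components and messages at a time. This holds for all polynomial differential equations without blow-up if the clock constraints are strict, and for all clock constraints if the differential equations are triangular and free of sums. The result is exact. It needs no oracle, robustness margin, time bound, or unproved conjecture.

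## 1 Introduction

Networked cyber-physical systems are unbounded in three ways. Their states and messages are real numbers, their channels can hold any number of delayed messages, and a design for a convoy or a swarm must work for any number of participants. Global time connects all three, because every plant evolves while every message ages.

Brieger, Mitsch, and Platzer [9] introduced a dynamic logic of *communicating hybrid programs* (CHPs) for verifying such systems without building their product, with lossy communication as a motivating case. They later proved a calculus for it complete relative to an oracle for differential equations [10]. That oracle is undecidable. So the question remains for which parallel hybrid systems a proof can actually be found, and whether it can be kept from growing with the network.

Exact answers exist in two separate settings. For *sequential* programs with polynomial dynamics, disequation tests, and no timing constraints, equational safety is decidable by Hilbert's basis theorem [21, 25]. For unbounded lossy channels and unboundedly many timed processes with *finite* data, safety is decidable by well-quasi-orders [1, 3, 4]. Neither method covers a real value that is computed by a differential equation, waits in a queue, and then enters another component's computation.

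This paper presents a decision procedure that handles all of these features together. Our central contribution is Theorem 2: the set of safe states of such a network is defined by finitely many computable *clauses*. A clause says that any $k$ components and messages in a given timing relation satisfy a polynomial equation. These clauses form one certificate for all network sizes and queue lengths. Clauses can express mutual exclusion, deadlines, agreement between replicas, exactness of estimators, and formation constraints.

Three obstacles have to be overcome.

1. The number of real variables is unbounded, so Hilbert's theorem does not apply. We prove a finite basis theorem for polynomial ideals indexed by the clock regions of arbitrarily many messages. It adapts an argument of Cohen [12] to real time.
2. A sum over all components makes a single step depend on the whole network. We show by inclusion–exclusion that, in the presence of loss, boundedly many summands reveal every violation.
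3. Exact sampling produces transcendental numbers. We carry exponentials of clocks as formal indeterminates and evaluate them only at the very end, where the Lindemann–Weierstrass theorem suffices.

The restriction to equations on data is a real one. In particular, the collision freedom property of [9] is an inequality and lies outside our class. Admitting inequalities, equality tests, or reliable queues makes safety undecidable (Proposition 1).

In summary, we give what is, to our knowledge, the first exact decision procedure and oracle-free completeness theorem for nonlinear hybrid systems with unbounded parallelism and unbounded real-valued communication. It also synthesizes weakest assumptions on input values and all equational invariants of a given shape.

## 2 Lossy Networks of Hybrid Programs

We describe networks in a normal form with explicit locations. This form accommodates queues and replication, which have no fixed finite set of variables.

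### 2.1 Syntax

A network has finitely many *locations*, a vector $x$ of real variables, and finitely many *clocks*. These describe a fixed set of reliable components. It also has a list of *records* of unbounded length, ordered by creation. Record $i$ has a *label* from a finite set, a real vector $y_i$ of fixed dimension, and an *age* $a_i$. A record represents a message in transit or a replicated component.

**Definition 1 (Terms).** *Terms* are built from rational constants and the coordinates of $x$, of an input vector $z$, and of vectors $y_i$. The operations are $+$, $\cdot$, and sums $\sum_{j:q}\theta$, in which $j$ ranges over all records with label $q$. Constants and variables have *rank* $0$, and

$$\operatorname{rk}(\theta+\eta)=\max(\operatorname{rk}\theta,\operatorname{rk}\eta),\qquad \operatorname{rk}(\theta\eta)=\operatorname{rk}\theta+\operatorname{rk}\eta,\qquad \operatorname{rk}\textstyle\sum_{j:q}\theta=1+\operatorname{rk}\theta .$$

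A *clock constraint* is a conjunction of comparisons of clocks and ages with natural numbers. It is *strict* if it uses only $<$ and $>$.

**Definition 2 (Networks).** A *network* $N$ has at most one evolution per location and finitely many rules.

An *evolution* consists of differential equations $x'=f$ and $y_i'=g_q$ for the records $i$ with label $q$, and a domain $D$. The terms $f$ have no free record name, the terms $g_q$ have only $i$ free, and neither mentions $z$. The domain is a conjunction of upper bounds on clocks.

A *rule* leads from a location $\ell$ to a location $\ell'$.

- It selects records $i_1<\dots<i_r$ with prescribed labels, and an input $z$ from a set $S$ defined in first-order real arithmetic.
- It requires a clock constraint $\gamma$ on the clocks and the selected ages, and a test $\theta\neq0$.
- It assigns terms to $x$, resets some clocks, and appends a fixed list of new records whose data are given by terms.
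- It treats each old record according to its *class*, which consists of its label and its position relative to $i_1,\dots,i_r$. For each class, the rule either deletes the record or gives it a new label and new data terms.

The terms of a rule may mention $z$, the selected records, and the record being updated. They are evaluated in the old state.

Finitely many CHPs with tests and domains of these forms, and with one sender per channel, give a network without records. Its locations are tuples of program points, and a rendezvous is a joint rule. Only the tuples in which all programs evolve have an evolution.

Records add the unbounded features. Sending on a FIFO channel appends a record labeled with the channel. Receiving selects such a record, tests its age against the delay bounds, and deletes it together with all earlier records of that channel. A replicated component uses its label as its location and its age as its clock, which is reset by deleting the record and appending a copy. Updates by class express broadcast. Sums express aggregation of messages and physical coupling.

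**Example 1 (Convoy).** There is one location, the labels are $\mathsf{car}$ and $\mathsf{msg}$, and $y_i\in\mathbb R^2$ is a position. Messages are constant, and cars follow the formation law

$$y_i'=\sum_{j:\mathsf{car}}\bigl(\|y_j-y_i\|^2-1\bigr)(y_j-y_i).$$

Rule *report* selects a car of age $>1$, resets its clock, and sends its position. Rule *join* selects a car and receives a message of age $<2$. It creates a new car halfway between the selected car and the reported position.

**Definition 3 (Safety problems).** A *clause* $(\ell,w,Z,P)$ consists of a location, a label word $w$ of length $k$, a clock constraint $Z$, and a polynomial $P(x,y_1,\dots,y_k)$. It states that in location $\ell$, all records $i_1<\dots<i_k$ with labels $w$ that satisfy $Z$ also satisfy $P=0$. A *safety problem* is a formula

$$\mathit{Init}\to[N^*]\Psi ,$$

where $\Psi$ is a finite conjunction of clauses with rational coefficients. The condition $\mathit{Init}$ fixes a location and sets all clocks and ages to $0$. It may further require, for finitely many words $w$, that all records $i_1<\dots<i_k$ with labels $w$ satisfy a given formula of first-order real arithmetic in $x,y_{i_1},\dots,y_{i_k}$.

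A clause with $P=1$ forbids a pattern of control and timing altogether.

**Definition 4 (Tame problems).** A safety problem is *tame* if it is of one of three kinds.

- *Untimed:* it has no clock constraints.
- *Strict:* all its clock constraints are strict, and no solution of an evolution blows up in finite forward time, for any list of records.
- *Triangular:* its evolutions contain no sums, and in each evolution the coordinates of $x$, followed by those of $y_i$, split into consecutive blocks. The derivative of each block is a rational matrix times that block plus polynomials in earlier blocks.

Affine differential equations without sums are triangular. If a problem is of several kinds, we fix one.

### 2.2 Semantics

Write $[n]=\{1,\dots,n\}$. A *configuration* $s$ consists of a location, a label word $u$ of some length $n$, values for $x,y_1,\dots,y_n$, and a valuation $\nu\in V_n$. Here $V_n$ is the set of nonnegative valuations of the clocks and ages with $a_1\ge\dots\ge a_n$.

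An *occurrence* of a word $w$ of length $k$ in $u$ is an increasing, label-preserving map $\iota:[k]\to[n]$. Keeping only the records in its image gives the *subconfiguration* $s|_\iota$, with valuation $\nu|_\iota$. The polynomial $\iota P$ arises from $P$ by renaming each record $i$ to $\iota(i)$.

**Definition 5 (Semantics).** A configuration $s$ satisfies $(\ell,w,Z,P)$ if its location is not $\ell$, or if $(\iota P)(s)=0$ for every occurrence $\iota$ of $w$ with $\nu|_\iota\in Z$.

A *step* first passes to an arbitrary subconfiguration, which models loss and crashes. It then does one of the following.

- It applies a rule. Surviving records keep their order and age, and new records have age $0$.
- It follows the evolution of the current location for a duration $t\ge0$. The solution must exist on $[0,t]$, all clocks and ages advance by $t$, and $\nu+t$ must satisfy $D$.

The formula $[N^*]\Psi$ holds in $s$ if $\Psi$ holds in all configurations reachable from $s$ in zero or more steps.

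Clauses and $\mathit{Init}$ are preserved under passing to subconfigurations. The set $W$ of configurations satisfying $[N^*]\Psi$ is therefore closed under both steps and subconfigurations.

### 2.3 Calculus

**Regions.** Let $C$ be the largest constant in a clock constraint, or $0$ if there is none. A clock or age is *young* if it is at most $C$, and *old* otherwise. Two valuations in $V_n$ lie in the same *region* if the same clocks and ages are young, these have the same integer parts, and their fractional parts compare in the same way with each other and with $0$.

We use the standard facts about regions [6]. Each $V_n$ has finitely many, and clock constraints define unions of regions. Unions of regions are effectively closed under preimages along resetting clocks, dropping ages, and appending zero ages. In a location with domain $D$, they are also effectively closed under

$$Z^\downarrow=\{\nu\mid \nu+t\in Z\cap D\text{ for some }t\ge0\}.$$

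**General clauses.** From now on, $Z$ may be any union of regions in $V_k$, and $P$ may be any element of a polynomial ring $R_k$ over the algebraic numbers $\overline{\mathbb Q}$. In the untimed and strict cases, the indeterminates of $R_k$ are the coordinates of $x,y_1,\dots,y_k$.

In the triangular case, let $\Lambda$ be the finite set of the eigenvalues of all block matrices and their negatives. We add indeterminates $e^\lambda$, $c$, and $e^{\lambda c}$ for all $\lambda\in\Lambda$ and all clocks and ages $c$. They are formally independent, and are evaluated in a configuration as the notation suggests. In every case, each record contributes the same finite number of indeterminates.

**Subsumption.** A *type* $\tau=(\ell,u,G)$ consists of a location, a label word, and a region $G\subseteq V_{|u|}$. An *instance* of a clause $(\ell,w,Z,P)$ in $\tau$ is a polynomial $\iota P$, where $\iota$ is an occurrence of $w$ in $u$ with $\nu|_\iota\in Z$ for $\nu\in G$. For a finite set $\Phi$ of clauses, let $I(\Phi,\tau)\subseteq R_{|u|}$ be the ideal generated by all instances in $\tau$ of clauses in $\Phi$.

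**Definition 6 (Subsumption).** $\Phi$ *subsumes* $(\ell,w,Z,P)$ if $P\in I(\Phi,(\ell,w,G))$ for every region $G\subseteq Z$. We write $\Phi\Vdash\Phi'$ if $\Phi$ subsumes every clause in $\Phi'$.

Subsumption amounts to finitely many ideal membership tests, so it is decidable [13].

The calculus assigns to each clause $\varphi$ a finite computable set of clauses, its *obligations*. They express what is needed for $\varphi$ to hold after a step.

**Rules.** Let $\varphi=(\ell',w,Z,P)$ with $|w|=k$. Consider a rule from $\ell$ to $\ell'$ that selects $r$ records and whose terms have rank at most $h$. Choose

- a label word $u$ of length at most $r+k+h(1+\deg P)$,
- a selection of records for the rule in $u$, and
- an occurrence $\iota$ of $w$ in the label word that the rule then produces.

Substitute the effect of the rule on $u$ into the condition $\nu|_\iota\in Z$ and into $\iota P$. This gives a set $Z'\subseteq V_{|u|}$ and a polynomial $P'$. For a reset clock or a new age $c$, the substitution replaces $c$ by $0$ and $e^{\lambda c}$ by $1$.

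Put $Q=\theta P'$. Lemma 2 computes finitely many algebraic *samples* $\zeta\in S$ that detect whether a polynomial of degree at most $\deg_zQ$ vanishes on $S$. The obligations are the clauses

$$(\ell,\;u,\;\gamma\cap Z',\;Q|_{z=\zeta})\tag{R}$$

for all these choices and samples.

**Untimed and strict evolutions.** Let $\varphi=(\ell,w,Z,P)$, where $\ell$ has an evolution whose terms have rank at most $h$. Let $L_u$ be the Lie derivative along this evolution for the record list $u$. The obligations are

$$(\ell,w,Z^\downarrow,P)\qquad\text{and}\qquad\bigl(\ell,\;u,\;\{\nu\mid\nu|_\iota\in Z^\downarrow\},\;L_u(\iota P)\bigr)\tag{E}$$

for all words $u$ with $|u|\le|w|+h$ and all occurrences $\iota$ of $w$ in $u$.

**Triangular evolutions.** After a delay $t$, the value of $P$ is a computable finite sum

$$\sum_{j,\mu}P_{j,\mu}\;t^je^{\mu t}\tag{1}$$

over distinct pairs $(j,\mu)$. Here $P_{j,\mu}\in R_{|w|}$ is evaluated before the delay, and each $\mu$ is a sum of elements of $\Lambda$. Each region $G\subseteq Z\cap D$ contributes obligations as follows.

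- If some young clock or age $c$ has an integer value $m$ on $G$, substitute $t=m-c$ in (1). This gives a polynomial $P_G\in R_{|w|}$, and the obligation is $(\ell,w,G^\downarrow,P_G)$.
- Otherwise, the obligations are $(\ell,w,G^\downarrow,P_{j,\mu})$ for all $j,\mu$.

For example, along $x_1'=-x_1$, $x_2'=0$, the clause $c=1\to x_1-x_2=0$ has the obligation $c\le1\to e^{-1}e^{c}x_1-x_2=0$.

**The proof rule.** Let $\mathrm{Ob}(\Phi)$ be the set of all obligations of clauses in $\Phi$. We identify a finite set of clauses with its conjunction. The calculus has one rule:

$$\frac{\mathit{Init}\to\Phi\qquad\Phi\Vdash\Psi\qquad\Phi\Vdash\mathrm{Ob}(\Phi)}{\mathit{Init}\to[N^*]\Psi}\;(\mathsf{Sat})$$

Call $\Phi$ *saturated* if it satisfies the last two premises. To search for such a set, start with $\Phi=\emptyset$ and a work list containing $\Psi$. Repeatedly remove a clause from the list. If $\Phi$ does not subsume it, add it to $\Phi$ and put its obligations on the list.

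The clauses found may mention more and more records. The search nevertheless ends, by the following theorem.

**Theorem 1 (Finite basis).** *Every infinite sequence of clauses contains a clause that is subsumed by the set of its predecessors* (Appendix B).

**Theorem 2 (Completeness and decidability).** *For every tame safety problem, the search terminates with a saturated set $\Phi$ such that*

$$[N^*]\Psi\leftrightarrow\Phi$$

*holds in all configurations. Rule $\mathsf{Sat}$ is sound and complete, its premises are decidable, and validity of tame safety problems is decidable* (Appendix C).

In the strict case, absence of blow-up is a promise that the procedure does not check. Soundness does not depend on it.

**Contracts.** Compositional verification needs assumptions about a component's input and guarantees about its behavior. Theorem 2 computes both.

**Corollary 1 (Contract synthesis).** *Let $N$ and $\Psi$ be tame.*

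1. *Fix a label $\mathsf{in}$, a location, and a first-order definable set of values for $x$. Call $y_1,\dots,y_n$ a safe input if $[N^*]\Psi$ holds in all configurations with this location, such an $x$, exactly these $\mathsf{in}$-records, and all clocks and ages $0$. One can compute finitely many polynomials $P$ such that an input is safe iff each $P$ vanishes on all its subsequences of the matching length.*
2. *Fix $\mathit{Init}$, a degree bound, and $\ell,w,Z$ for which the problem is tame. One can compute a finite system of linear equations whose real solutions are the coefficient vectors of exactly those $P(x,y_1,\dots,y_{|w|})$ for which $\mathit{Init}\to[N^*](\ell,w,Z,P)$ is valid.*

*The computed coefficients lie in $\overline{\mathbb Q}[e^\lambda:\lambda\in\Lambda]$, and are algebraic in the untimed and strict cases.*

The formula in item 1 quantifies universally over positions in a communication history. It thus has the form of an assumption in the sense of [9].

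**Limits.** The main restrictions on the model are necessary.

**Proposition 1.** *Safety becomes undecidable, even with all differential equations trivial, under each of the following changes:*

1. *tests $\theta=0$ are allowed;*
2. *clauses may require $P>0$;*
3. *FIFO channels are reliable;*
4. *each record has two independently resettable clocks.*

The decision problem of Theorem 2 is not primitive recursive, because it contains safety of lossy channel systems [27].

## 3 Demonstration

We prove that the convoy of Example 1 stays on a straight line, for any number of cars and any pattern of loss and delay. Let $\Delta(y_1,y_2,y_3)$ be the determinant with rows $(1,y_i)$. The property is

$$\Psi=(\ell,\ \mathsf{car}\,\mathsf{car}\,\mathsf{car},\ \mathit{true},\ \Delta).$$

Initially there are no messages, and all cars are collinear.

The problem is strict. The formation law is the gradient flow of $U=\frac14\sum_{i<j}(\|y_i-y_j\|^2-1)^2\ge0$. Hence $\int_0^t\|y'\|^2\le U(y(0))$, which excludes blow-up by the Cauchy–Schwarz inequality.

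The property $\Psi$ is not inductive. On the word $\mathsf{car}\,\mathsf{car}\,\mathsf{msg}$, rule *join* can select the first car and create a car at $(y_1+y_3)/2$. The resulting obligation is

$$(\ell,\ \mathsf{car}\,\mathsf{car}\,\mathsf{msg},\ a_3<2,\ \tfrac12\Delta).$$

It relates a message in transit to the current positions of two cars.

Let $\Phi$ consist of the eight clauses $(\ell,w,\mathit{true},\Delta)$ with $w\in\{\mathsf{car},\mathsf{msg}\}^3$. For every type $\tau$, the ideal $I(\Phi,\tau)$ is generated by the $3\times3$ minors of the matrix $M$ with rows $M_i=(1,y_i)$.

Both rules produce only rows that are linear combinations of old rows. The Lie derivative of a row is $0$ for a message, and $\sum_j\kappa_{ij}(M_j-M_i)$ with polynomials $\kappa_{ij}$ for a car. By multilinearity of the determinant, all obligations (R) and (E) are subsumed. Since $\mathit{Init}\to\Phi$ and $\Psi\in\Phi$, rule $\mathsf{Sat}$ completes the proof.

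## 4 Related Work

The calculi for CHPs [9, 10] admit arbitrary tests and inequalities, and the second is relatively complete. The same holds for quantified differential dynamic logic [22], which covers unboundedly many components. Theorem 2 treats fewer properties, but removes the oracle and finds the proof. Recent oracle-free results concern open properties of compact initial value problems [23], robust safety of differential equations [24], and robust reachability of hybrid programs [5]. They concern a fixed number of variables and rely on margins, which equational properties do not have.

The closest result for hybrid systems is due to Platzer and Tan [25], who reduce equational safety of hybrid programs with disequation tests to a single equation. Müller-Olm and Seidl [21] gave the discrete counterpart. We take from this line of work the multiplication by tests and the use of Lie derivatives. Majumdar et al. [19] compute all algebraic invariants of unguarded linear hybrid automata. These results have a fixed number of variables and no clock guards. For linear differential equations, even bounded-time existence of a zero is known to be decidable only under Schanuel's conjecture [11]. Our triangular case avoids this because it asks whether a function vanishes identically, or at an instant fixed by a clock.

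Backward saturation for lossy channels and timed networks is due to Abdulla and Jonsson [3, 4], and timed lossy channels were studied in [1]. Our encoding of regions as words follows [4]. Ghilardi and Ranise [14] formulate the method for quantified formulas over arrays. The closest combination with algebra is by Goubault-Larrecq [16], who verifies polynomial programs that communicate over lossy channels with a finite message alphabet. Real payloads need more, because messages are algebraically related to each other and to the program variables.

Proving finite generation from Higman's lemma and leading monomials goes back to Cohen [12], and was developed in [18, 26]. Ghosh and Lasota [15] study such equivariant ideals with applications to automata over infinite alphabets. Theorem 1 applies this technique to ideals indexed by clock regions. Its combination with continuous evolution, network-wide sums, and exact timing is, to our knowledge, new.

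## 5 Conclusion

This paper presented a complete proof rule for equational and timing safety of hybrid networks with unboundedly many components and real-valued messages. Loss, usually a complication for verification, is what makes these networks decidable. It closes the set of safe states under removing records, and that set then has a finite algebraic description.

One natural case remains open: general polynomial differential equations with exact timing constraints. It includes deciding whether a coordinate of the solution of a polynomial initial value problem vanishes at time $1$, for which we know of no algorithm.

## A Details of the Semantics

The first lemma reduces sums over all records to sums over boundedly many.

**Lemma 1 (Finite rank).** *Fix a label word of length $n$. Let $F$ be a term of rank at most $h$, with coefficients in any commutative ring, whose free record names denote positions in $A\subseteq[n]$. For $A\subseteq B\subseteq[n]$, let $F_B$ be the polynomial obtained by letting all sums range over $B$ only. Then $F_{[n]}$ is an integer combination of the $F_B$ with $|B\setminus A|\le h$.*

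*Proof.* In every sum, multiply the summand for each position $j\notin A$ by a new indeterminate $\xi_j$. By induction on terms, the result has degree at most $h$ in the $\xi_j$. Its value at the indicator vector of $B$ is $F_B$. Replacing all positive powers of $\xi_j$ by $\xi_j$ gives polynomials $H_T$, independent of $B$, with

$$F_B=\sum_{T\subseteq B\setminus A,\ |T|\le h}H_T .$$

Möbius inversion yields $H_T=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}F_{A\cup T'}$ for $|T|\le h$. Substitute this into the formula for $B=[n]$. ∎

**Lemma 2 (Samples).** *Given a set $S$ defined in first-order real arithmetic and a degree $d$, one can compute finitely many algebraic points of $S$ such that every complex polynomial of degree at most $d$ that vanishes at them vanishes on $S$.*

*Proof.* Let $v(z)$ be the vector of all monomials of degree at most $d$. As long as possible, choose $\zeta\in S$ with $v(\zeta)$ outside the real span of the vectors chosen before. The existence of such a point is a sentence of real arithmetic with algebraic parameters. It is therefore decidable, and an algebraic witness can be computed [28]. The process stops by dimension. Then $v(z)$ lies in the span for all $z\in S$, and a polynomial of degree at most $d$ is a linear function of $v(z)$. ∎

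**Lemma 3 (Initial states).** *Validity of $\mathit{Init}\to(\ell,w,Z,P)$ is decidable.*

*Proof.* The formula is valid if $\ell$ is not the initial location or $0\notin Z$. Otherwise, since $\mathit{Init}$ is preserved under subconfigurations, it suffices to consider initial configurations with label word exactly $w$. Their data form a first-order definable set.

Replace all clocks and ages $c$ in $P$ by $0$ and all $e^{\lambda c}$ by $1$. By Lemma 2, it remains to evaluate $P$ at finitely many algebraic points. Each value has the form $\sum_\mu b_\mu e^\mu$ with distinct algebraic $\mu$ and algebraic $b_\mu$. The Lindemann–Weierstrass theorem [7, Theorem 1.4] states that such a sum is zero iff all $b_\mu$ are zero. ∎

## B Details of the Finite Basis Theorem

An *embedding* of a type $(\ell,u,G)$ into a type $(\ell,u',G')$ is an occurrence $\iota$ of $u$ in $u'$ such that $\nu|_\iota\in G$ for $\nu\in G'$.

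**Lemma 4 (Embeddings).**

1. *If $\iota$ embeds $\tau$ into $\tau'$, then $\iota\,I(\Phi,\tau)\subseteq I(\Phi,\tau')$.*
2. *If $\Phi$ subsumes $\psi$, then every instance of $\psi$ in a type $\tau'$ lies in $I(\Phi,\tau')$, and $\Phi\to\psi$ is valid.*

*Proof.* For item 1, composing occurrences with $\iota$ maps instances in $\tau$ to instances in $\tau'$.

For item 2, let $\iota P$ be an instance of $\psi=(\ell,w,Z,P)$ in $\tau'$. Restricting the region of $\tau'$ along $\iota$ lands in a region $G\subseteq Z$, and $\iota$ embeds $(\ell,w,G)$ into $\tau'$. Subsumption and item 1 give $\iota P\in I(\Phi,\tau')$. This ideal vanishes at every configuration of type $\tau'$ that satisfies $\Phi$, so such a configuration satisfies $\psi$. ∎

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has $m<n$ with the $m$-th element below the $n$-th. Finite sets under equality, $\mathbb N$, and finite products of wqos are wqos. By Higman's lemma [17], so are the finite words over a wqo, where one word is below another if it is letterwise below a subsequence of it.

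**Lemma 5.** *Let $(\tau_n,\mathfrak m_n)_{n\ge1}$ be a sequence of types, each with a monomial of its ring. There are $m<n$ and an embedding $\iota$ of $\tau_m$ into $\tau_n$ such that $\iota\mathfrak m_m$ divides $\mathfrak m_n$.*

*Proof.* We encode each pair $(\tau,\mathfrak m)$ in a wqo. The monomial gives an exponent vector of fixed dimension for each record, and one for the indeterminates that belong to no record.

Group the young clocks and young records by fractional part. Let $B_0$ be the group with fractional part $0$, possibly empty, and let $B_1,\dots,B_p$ be the other groups in increasing order. Describe each group by two items:

- the set of its clocks, with their integer parts;
- the word of its records in list order, each given by its label, the integer part of its age, and its exponent vector.

The *code* of $(\tau,\mathfrak m)$ consists of the location, the set of young clocks, the global exponent vector, the word of old records with their labels and exponent vectors, the group $B_0$, and the word $B_1\cdots B_p$. Compare finite data by equality, exponent vectors componentwise, and words as in Higman's lemma. Codes then form a wqo, so some code with index $m$ is below one with index $n>m$.

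The word embeddings give an injective, label-preserving map $\iota$ on records that does not decrease exponents. It maps old records to old records, and young records to young records with the same integer part. Distinct groups go to distinct groups in the same order, and $B_0$ goes to $B_0$. The young clocks are the same on both sides, and a group containing a clock goes to the group containing that clock, with the same integer part. Hence $\iota$ preserves all the data that define a region.

It remains to show that $\iota$ is increasing. Lists are sorted by age, so old records precede young ones on both sides. The order among old records is preserved by their word embedding. The comparison between the ages of two young records is determined by their integer parts and groups, so it is preserved. If the ages differ, this fixes their order in the list. If the ages are equal, both records lie in one group, whose word embedding preserves their order. ∎

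*Proof of Theorem 1.* Order the indeterminates by putting those that belong to no record first, and the others by record position, with a fixed order inside each record. Order the monomials of each $R_k$ lexicographically. This is a well-order, and renaming along an occurrence preserves it. Thus the leading monomial satisfies $\operatorname{lm}(\iota F)=\iota\operatorname{lm}(F)$.

Suppose that no $\varphi_n$ is subsumed by $\Phi_{n-1}=\{\varphi_1,\dots,\varphi_{n-1}\}$. Then for each $n$ there is a type $\tau_n$ such that the polynomial of $\varphi_n$ lies in

$$I(\Phi_n,\tau_n)\setminus I(\Phi_{n-1},\tau_n).$$

Choose a monic $F_n$ in this difference with least leading monomial. By Lemma 5, there are $m<n$, an embedding $\iota$ of $\tau_m$ into $\tau_n$, and a monomial $\mathfrak q$ with $\operatorname{lm}F_n=\mathfrak q\cdot\operatorname{lm}(\iota F_m)$. By Lemma 4,

$$\iota F_m\in I(\Phi_m,\tau_n)\subseteq I(\Phi_{n-1},\tau_n).$$

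So $F_n-\mathfrak q\,\iota F_m$ lies in the same difference as $F_n$. In particular it is nonzero, and its leading monomial is smaller than that of $F_n$. This is a contradiction. ∎

## C Details of the Calculus

Recall that every step begins with an arbitrary loss of records.

**Lemma 6 (Rules).** *A configuration $s$ satisfies the obligations (R) of $\varphi$ for a rule iff $\varphi$ holds after every step from $s$ by that rule.*

*Proof.* Suppose $s$ violates an obligation at an occurrence of $u$. Lose all other records, and apply the rule with the selection and sample $\zeta$ that define this obligation. The constraint $\gamma$ holds, and $\theta P'\ne0$ gives both $\theta\neq0$ and $P'\neq0$. So the rule is enabled and its result violates $\varphi$.

Conversely, suppose that the rule, applied to a subconfiguration $s'$ of $s$ with input $z\in S$, leads to a violation of $\varphi$ at certain $k$ records. Let $A$ consist of the selected records of $s'$ and of those that become one of these $k$ records. Then $|A|\le r+k$.

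In every subconfiguration of $s'$ that contains $A$, the records in $A$ have the same classes. So the same selection produces the $k$ records with the same labels, order, and ages, and the clock conditions $\gamma$ and $Z'$ still hold.

The product $F$ of the test $\theta$ and the new value of $P$ is a term with free record names in $A$. Its rank is at most $h(1+\deg P)$, and its value on $s'$ with input $z$ is nonzero. By Lemma 1, $F_B$ is nonzero there for some $B\supseteq A$ with $|B\setminus A|\le h(1+\deg P)$. The polynomial $F_B$ is the polynomial $Q$ of (R) for the label word of $B$. With the values of $s'$ fixed, it does not vanish on $S$, so by Lemma 2 it is nonzero at a sample. Hence $s$ violates the corresponding obligation. ∎

**Lemma 7 (Triangular evolutions).** *In the triangular case, expansion (1) exists and is computable. A configuration $s$ satisfies the evolution obligations of $\varphi$ iff $\varphi$ holds after every evolution step from $s$.*

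*Proof.* A block $v'=Av+p$ has the solution

$$v(t)=e^{At}v(0)+\int_0^te^{A(t-\sigma)}p(\sigma)\,d\sigma .$$

The entries of $e^{At}$ are computable $\overline{\mathbb Q}$-combinations of functions $t^je^{\lambda t}$ with $\lambda\in\Lambda$. The $\overline{\mathbb Q}$-combinations of functions $t^je^{\mu t}$, with $\mu$ a possibly empty sum of elements of $\Lambda$, are effectively closed under products and integration. By induction on the blocks, every data variable has an expansion of form (1), valid for all $t$. So do $c+t$ and $e^{\lambda(c+t)}=e^{\lambda c}e^{\lambda t}$. Therefore $P$ has one.

Since there are no sums, evolution commutes with passing to subconfigurations. So $\varphi=(\ell,w,Z,P)$ can be violated after an evolution step iff there are a subconfiguration with location $\ell$ and label word $w$, and a region $G\subseteq Z\cap D$, such that (1) is nonzero somewhere on

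$$T=\{t\ge0\mid\nu+t\in G\}.$$

Here $\nu$ is the valuation of the subconfiguration. The set $T$ is nonempty iff $\nu\in G^\downarrow$. Assume it is nonempty.

If a young $c$ has the integer value $m$ on $G$, then $T=\{m-\nu(c)\}$. For $\mu=\sum_i\lambda_i$ we have $e^{\mu(m-c)}=\prod_i(e^{\lambda_i})^me^{-\lambda_ic}$. So $P_G$ is a polynomial in $R_{|w|}$, and its value is that of (1) at the only point of $T$.

Otherwise, sufficiently short delays do not leave $G$, so $T$ contains a nondegenerate interval. The functions $t^je^{\mu t}$ are linearly independent on every such interval. Hence (1) vanishes on $T$ iff all $P_{j,\mu}$ vanish. ∎

Call a clause *admissible* if $Z=V_k$ in the untimed case, and if $Z$ is relatively open in $V_k$ in the strict case. The clauses of $\Psi$ are admissible. Obligations of admissible clauses are admissible too. Indeed, strict constraints define open sets, the maps on valuations used in (R) and (E) are continuous, and $Z^\downarrow$ is a union of preimages of $Z\cap D$ under translations.

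**Lemma 8 (Untimed and strict evolutions).**

1. *If an admissible clause holds throughout $W$, then so do its obligations (E).*
2. *If $\Phi$ subsumes the obligations (E) of all its members, then evolution steps preserve $\Phi$.*

*Proof.* For item 1, let the clause be $(\ell,w,Z,P)$. Since $W$ is closed under subconfigurations, it suffices to consider $s\in W$ with location $\ell$, label word $u$, and an occurrence $\iota$ of $w$ with $\nu|_\iota\in Z^\downarrow$. We show that $\iota P$ and $L_u(\iota P)$ vanish at $s$.

The set $T=\{t\ge0\mid(\nu+t)|_\iota\in Z\cap D\}$ is nonempty and relatively open in $[0,\infty)$. In the strict case, the solution from $s$ exists for all $t\ge0$. In the untimed case, $T=[0,\infty)$ and the solution exists for small $t$. In both cases, $T$ contains a nondegenerate interval of possible durations.

These evolutions end in $W$, so $\iota P$ vanishes along the solution on that interval. Solutions of polynomial differential equations are analytic, so $\iota P$ vanishes along the whole solution. Its value and derivative at time $0$ are therefore zero.

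For item 2, loss preserves $\Phi$. So let $s$ satisfy $\Phi$, have type $\tau=(\ell,u,G)$, and evolve without loss for time $t$ to $s_t$. Since $D$ consists of upper bounds, $\nu$ satisfies $D$. Put $I=I(\Phi,\tau)$. This ideal vanishes at $s$.

We claim that $L_uI\subseteq I$. Let $\iota P$ be a generator, arising from $(\ell,w,Z,P)\in\Phi$. Then $\nu|_\iota\in Z\cap D\subseteq Z^\downarrow$. By the chain rule, $L_u(\iota P)$ is the value on $u$ of a term of rank at most $h$ whose free record names lie in the image of $\iota$. By Lemma 1, it is an integer combination of the Lie derivatives of $\iota P$ in sublists with at most $h$ further records. Each of these is an instance in $\tau$ of an obligation (E), so it lies in $I$ by Lemma 4. The Leibniz rule now gives the claim.

Thus all time derivatives of every element of $I$ vanish at $s$. By analyticity, $I$ vanishes at $s_t$.

Finally, let $(\ell,w,Z,P)\in\Phi$, and let $\iota$ be an occurrence of $w$ with $(\nu+t)|_\iota\in Z$. Then $\nu|_\iota\in Z^\downarrow$, so $\iota P$ is an instance in $\tau$ of the first obligation in (E). It lies in $I$ by Lemma 4, and so vanishes at $s_t$. ∎

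*Proof of Theorem 2.*

*Soundness.* Let $\Phi$ be saturated. By Lemma 4, it implies $\Psi$ and all its own obligations. Rule steps preserve $\Phi$ by Lemma 6, and evolution steps preserve it by Lemma 7 or Lemma 8(2). Induction on the number of steps gives $\Phi\to[N^*]\Psi$. Hence $\mathsf{Sat}$ is sound.

*Termination.* By Theorem 1, the search adds only finitely many clauses to $\Phi$. Each puts finitely many obligations on the work list, so the search terminates. Every clause that was ever on the list is subsumed by the final set $\Phi$, because subsumption is monotone in $\Phi$ and each set subsumes its members. So $\Phi$ is saturated.

*Exactness.* Every clause on the work list holds throughout $W$, by induction on its generation. This is clear for the clauses of $\Psi$. If $\varphi$ holds throughout $W$, then it holds after every step from $W$, since $W$ is closed under steps. Its obligations then hold throughout $W$ by Lemma 6 together with Lemma 7 or Lemma 8(1). In the last case we use that all generated clauses are admissible. Hence $[N^*]\Psi\to\Phi$.

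*Completeness and decidability.* The safety problem is therefore valid iff $\mathit{Init}\to\Phi$ is. In that case, $\Phi$ satisfies all premises of $\mathsf{Sat}$. The first premise is decidable by Lemma 3, and the others are ideal membership tests. ∎

*Proof of Corollary 1.* For item 1, compute $\Phi$ by Theorem 2. The only relevant clauses have the given location, a word over $\{\mathsf{in}\}$, and $0\in Z$. In these clauses, set all clocks and ages to $0$, and replace $x$ by the samples that Lemma 2 provides for the given set. This yields the required polynomials.

For item 2, add the unknown coefficients of $P$ as variables $b$ that no step changes. This preserves tameness. The construction of obligations is linear in the polynomial and leaves $b$ unchanged, so every clause found by the search is homogeneous linear in $b$. As in Lemma 3, such a clause holds initially iff it vanishes at finitely many sample points for the other variables. Each sample gives a linear equation on $b$. ∎

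*Proof of Proposition 1.* With tests $x_i=0$ as well as $x_i\ne0$, two variables simulate a two-counter machine, which proves item 1. For item 2, rules that increment and decrement the coordinates of $x$, starting from $0$, reach exactly the integer vectors. The requirement $p(x)^2>0$ is then safe iff the integer polynomial $p$ has no integer zero, which is undecidable [20]. Item 3 is the undecidability of reachability for finite-state machines with reliable FIFO channels [8]. Item 4 is the undecidability of controller state reachability for timed networks with two clocks per process [2]. Crashes do not affect that problem, because an additional process never disables a step. ∎
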